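\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\dc}{d^c}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[A short proof of the Type I estimate]{A short proof of the Type I
scalar curvature estimate for the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jian and Song that the scalar
curvature of the K\"ahler-Ricci flow on a compact K\"ahler manifold is
$O((T-t)^{-1})$ at any finite singular time $T$. The blow-up analysis and
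the iteration over scales in the original argument are replaced by one
integral inequality for co-closed one-forms and Gronwall's lemma.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

In the analytic minimal model program of Song and Tian \cite{ST},
Hamilton's Ricci flow \cite{Hamilton} is expected to perform the
contractions of birational geometry at its finite singular times. A first
question about such a time $T$ is how fast the scalar curvature can grow.

For a Fano manifold with initial class proportional to $c_1$, Perelman
showed that the rate is at most $(T-t)^{-1}$; see \cite{SesumTian}. Zhang
\cite{Zhang} obtained the rate $(T-t)^{-2}$ under a semi-ampleness
assumption on the limiting class. Jian, Song and Tian \cite{JST}
conjectured that Perelman's rate always holds, and proved it near the
points they call Ricci vertices. Jian and Song \cite{JS} recently
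established this rate in general, and used it in \cite{JSII} to obtain
diameter bounds and Gromov-Hausdorff convergence. Li and Zhang \cite{LZ}
adapted their method to bound the scalar curvature of K\"ahler-Ricci
shrinkers. The arguments of both \cite{JS} and \cite{LZ} pass through the
structure theory of singular limits of Ricci flows. The purpose of this
paper is to prove the theorem of Jian and Song without that theory.

\medskip

Let $(X,\omega_0)$ be a compact connected K\"ahler manifold of complex
dimension $n$. Consider the K\"ahler-Ricci flow
\begin{equation}\label{eq:flow}
 \partial_t\omega=-\Ric(\omega),\qquad \omega(0)=\omega_0,
\end{equation}
and write $R=\tr_\omega\Ric(\omega)$ for its scalar curvature.

\begin{theorem}[Jian-Song \cite{JS}]\label{thm:main}
Suppose that the maximal existence time $T$ of \eqref{eq:flow} is finite.
Then there is a constant $C=C(X,\omega_0)$ such that
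\[
 \sup_X|R(\cdot,t)|\le\frac{C}{T-t}\qquad\text{for all }0\le t<T.
\]
\end{theorem}

As in \cite{JS}, neither projectivity nor rationality is assumed, and the
base-point-free theorem of Hacon and Xie \cite{HX} supplies a semipositive
form in the limiting class. Apart from this, the proof needs only the
Schwarz lemma, Perelman's entropy formula \cite{Perelman}, and the
logarithmic Sobolev inequality of Hein and Naber \cite{HN}.

We keep the central idea of \cite{JS}. There is a global Ricci potential
$U$, introduced in \cite{JSFano}, and $R(x,t)$ is controlled by the size
of $\dc U$ modulo closed forms in $L^2(\nu_s)$, where $\nu_s$ is the
conjugate heat measure based at $(x,t)$. The difficulty is to show that
this size decays quickly as $\tau=t-s$ decreases. In \cite{JS} the decay
is proved by contradiction at scales where the entropy is almost constant,
and is then iterated across good and bad scales. That argument uses
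Bamler's hypercontractivity, compactness and structure theorems
\cite{BamHeat,BamCompact,BamStructure}, the almost-soliton potentials of
\cite{HJ,Hallgren}, and a Bochner argument on a singular shrinker.

Our contribution is an inequality that does this work on a single smooth
time slice. Let $f$ be the potential of $\nu_s$, and put
$S=\Ric+\nabla^2f-g/(2\tau)$. Proposition~\ref{prop:key} states that every
one-form $\gamma$ which is co-closed with respect to $\nu_s$ satisfies
\begin{equation}\label{eq:intro}
 3\|\gamma\|^2\le2\tau\|\nabla\gamma\|^2
 +C_0\tau\|d\gamma\|^2+C_0\tau^2\|S\|^2\|\gamma\|^2,
\end{equation}
with norms in $L^2(\nu_s)$ and an absolute constant $C_0$. The usual
Bochner argument produces the term $\int S(\gamma,\gamma)\,d\nu_s$, which
the $L^2$ norm of $S$ does not control. We test instead against a bounded
truncation of $\gamma$. This estimates only the $L^1$ norm of $\gamma$,
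but the logarithmic Sobolev inequality recovers the $L^2$ norm. No
smallness of $S$ is required. Since $\tau\|S\|^2$ is integrable in time by
Perelman's formula, the last term of \eqref{eq:intro} costs only a bounded
factor in Gronwall's lemma.

Two smaller simplifications follow Li and Zhang \cite[Section 2.2]{LZ},
who make them in the shrinker setting. We work modulo exact forms, and we
obtain the pointwise bound for $R$ directly from its evolution equation.

Section~\ref{sec:basic} fixes notation and recalls standard facts.
Section~\ref{sec:potential} constructs the one-form to be estimated, and
Section~\ref{sec:scalar} bounds $R$ in terms of its norm. We prove
\eqref{eq:intro} in Section~\ref{sec:key} and Theorem~\ref{thm:main} in
Section~\ref{sec:proof}.

\section{Basic estimates}\label{sec:basic}

By a parabolic rescaling we take $T=1$. We use the Riemannian metric
$g=2\omega(\cdot,J\cdot)$, for which $\partial_tg=-2\Ric$, the scalar
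curvature is $R$, and the Laplacian is $\Delta=\tr_\omega\ddbar$. Here
$\Ric$ is the Ricci tensor of $g$, while $\Ric(\omega)$ is the Ricci form.
Set $\square=\partial_t-\Delta$ and $\dc=\sqrt{-1}(\bar\partial-\partial)$,
so that $d\dc=2\ddbar$.

Norms of real tensors refer to $g$. For a two-form we use
$|\sigma|^2=\sum_{i<j}\sigma(e_i,e_j)^2$ in an orthonormal frame. Thus
\begin{equation}\label{eq:norms}
 |\Ric(\omega)|^2=\tfrac12|\Ric|^2,\qquad |\dc u|=|du|,\qquad
 |d\gamma|^2\le2|\nabla\gamma|^2
\end{equation}
for real functions $u$ and one-forms $\gamma$. Constants $c,C>0$ may change
from line to line, and depend only on $(X,\omega_0)$ and on choices fixed
once and for all. The equation $\square R=2|\Ric|^2$ and the maximum
principle give
\begin{equation}\label{eq:lower}
 R\ge-C\qquad\text{on }X\times[0,1).
\end{equation}

\subsection{The limiting class}

We quote the following special case of \cite[Theorem 1.4]{HX}.

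\begin{theorem}[Hacon-Xie]\label{thm:HX}
Let $\kappa$ be a K\"ahler class on a compact K\"ahler manifold $X$, and
suppose that $c_1(K_X)+\kappa$ is nef. Then this class is the pullback of
a K\"ahler class under a holomorphic map $\Phi:X\to Y$ to a compact normal
K\"ahler space.
\end{theorem}

The class $[\omega_0]-2\pi c_1(X)$ is the limit of the K\"ahler classes
$[\omega(t)]$, so it is nef. By Theorem~\ref{thm:HX} it contains a smooth
form $\theta=\Phi^*\theta_Y\ge0$, where $\theta_Y$ is a K\"ahler form on
$Y$, and $\theta=0$ if $Y$ is a point. By definition, $\theta_Y$ is locally
the restriction of a K\"ahler form under an embedding into an open subset
of some $\mathbb C^N$. Hence $X$ has a finite open cover on each member of
which
\begin{equation}\label{eq:local}
 \theta=F^*\omega_h,
\end{equation}
where $F$ is a holomorphic map to a K\"ahler manifold whose metric $h$ has
bounded curvature. This is all we use from Theorem~\ref{thm:HX}.

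\subsection{Entropy and the conjugate heat kernel}

For the rest of the paper, fix $x\in X$ and $t\in[1/2,1)$. No constant
will depend on this choice. The time variable is $s\in[0,t)$, and
\[
 \lambda=1-t,\qquad \tau=t-s.
\]
Note that $t-\lambda\ge0$. Let
\[
 d\nu_s=(4\pi\tau)^{-n}e^{-f}\,dV_{g(s)}
\]
be the conjugate heat kernel measure based at $(x,t)$. These are smooth
positive probability measures, they tend to $\delta_x$ as $s\nearrow t$,
and
\begin{equation}\label{eq:duality}
 \frac{d}{ds}\int_Xu\,d\nu_s=\int_X\square u\,d\nu_s
\end{equation}
for all smooth functions $u$ on $X\times[0,t)$. We write $\|\cdot\|$ for
the $L^2(\nu_s)$ norm at time $s$, and set
\[
 S=\Ric+\nabla^2f-\frac{g}{2\tau},\qquad r(s)=\int_XR\,d\nu_s.
\]

\begin{lemma}\label{lem:heat}
We have
\begin{gather}
 \int_0^t\tau\|S\|^2\,ds\le C,\label{eq:entropy}\\
 r(t-\lambda)\le\frac n\lambda,\qquad
 \int_0^{t-\lambda}\|\Ric\|^2\,ds\le\frac C\lambda.\label{eq:ricci}
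\end{gather}
Moreover, if $0\le s<t$ and $u$ is a smooth positive function on $X$ with
$\|u\|=1$, then
\begin{equation}\label{eq:lsi}
 \int_Xu^2\log u^2\,d\nu_s\le4\tau\|du\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Perelman's entropy
\[
 \mathcal W(s)=\int_X\bigl(\tau(|df|^2+R)+f-2n\bigr)\,d\nu_s
\]
satisfies $\mathcal W'=2\tau\|S\|^2$ and tends to $0$ as $s\nearrow t$; see
\cite{Perelman} and \cite[Section 2.2]{HN}. Also
$\mathcal W(0)\ge\mu(g(0),t)$, where $\mu$ is the infimum of the entropy
over probability densities. The Sobolev inequality of the fixed metric
$g(0)$ bounds $\mu(g(0),t)$ from below for $1/2\le t\le1$. This proves
\eqref{eq:entropy}.

By \eqref{eq:duality} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:rprime}
 r'=2\|\Ric\|^2\ge\frac{r^2}{n}.
\end{equation}
If $r(s)>0$, then $r>0$ and $(1/r)'\le-1/n$ on $[s,t)$, which forces
$1/r(s)\ge\tau/n$. So $r(s)\le n/\tau$ in all cases. Integrating
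\eqref{eq:rprime} and using $r(0)\ge-C$ completes the proof of
\eqref{eq:ricci}.

Inequality \eqref{eq:lsi} is due to Hein and Naber \cite[Section 1.2]{HN},
whose proof we recall. Solve $\square w=0$ on $[s,t]$ with $w(s)=u^2$. Then
$w(x,t)=1$ by \eqref{eq:duality}, and
\[
 \square(w\log w)=-\frac{|dw|^2}{w},\qquad
 \square\frac{|dw|^2}{w}=-2w|\nabla^2\log w|^2\le0.
\]
Two applications of \eqref{eq:duality} give
\[
 \int_Xu^2\log u^2\,d\nu_s
 =\int_s^t\!\int_X\frac{|dw|^2}{w}\,d\nu_{s'}\,ds'
 \le\tau\int_X\frac{|dw|^2}{w}\,d\nu_s=4\tau\|du\|^2.\qedhere
\]
\end{proof}

\subsection{Bochner formulas for one-forms}

The Hodge Laplacian $\Delta_d=d\delta+\delta d$ equals $-\Delta$ on
functions and $\nabla^*\nabla+\Ric$ on one-forms. It commutes with $d$
and, since $g$ is K\"ahler, with $\dc$. For any smooth time-dependent
one-form $\gamma$,
\begin{equation}\label{eq:parabolic}
 \square|\gamma|^2=-2|\nabla\gamma|^2
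 +2\ip{(\partial_s+\Delta_d)\gamma}{\gamma},
\end{equation}
because $\partial_sg^{ij}=2\Ric^{ij}$ cancels the Ricci term in $\Delta_d$.

The adjoint of $d$ in $L^2(\nu_s)$ is $\delta_f=\delta+\iota_{\nabla f}$.
By Cartan's formula, on one-forms,
\[
 d\delta_f+\delta_fd=\Delta_d+\mathcal L_{\nabla f}
 =(\nabla^*\nabla+\nabla_{\nabla f})+\Ric+\nabla^2f.
\]
Consequently, if $\delta_f\gamma=0$, then for every smooth one-form $\xi$,
\begin{equation}\label{eq:bochner}
 \int_X\ip{d\gamma}{d\xi}d\nu_s
 =\int_X\Bigl(\ip{\nabla\gamma}{\nabla\xi}
   +\frac1{2\tau}\ip{\gamma}{\xi}+S(\gamma,\xi)\Bigr)d\nu_s.
\end{equation}

\section{Ricci potentials}\label{sec:potential}

Choose a smooth function $U_0$ with
$\ddbar U_0=\omega_0-\theta-\Ric(\omega_0)$. On $X\times[0,1)$, define
\[
 U(s)=U_0+\int_0^s\bigl(n-(1-s')R(s')\bigr)\,ds',\qquad
 \psi=\tr_\omega\theta\ge0.
\]
Up to a constant, $U$ is the potential used in \cite{JSFano,JS}. The next
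lemma is the parabolic Schwarz lemma in the form used there; the method
goes back to \cite{Yau,STKodaira}.

\begin{lemma}\label{lem:potential}
On $X\times[0,1)$,
\begin{gather}
 \ddbar U=\omega-\theta-(1-s)\Ric(\omega),\qquad \square U=\psi,
   \label{eq:U}\\
 \psi\le C.\label{eq:schwarz}
\end{gather}
Furthermore,
\begin{equation}\label{eq:dpsi}
 \int_0^t\|d\psi\|^2\,ds\le C.
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{eq:U} holds at $s=0$. Since
$\partial_s\Ric(\omega)=\ddbar R$, both of its sides have time derivative
$-(1-s)\ddbar R$. Its trace is $\Delta U=\partial_sU-\psi$, which is the
second identity. Also $U\le C$ by \eqref{eq:lower}.

In the notation of \eqref{eq:local}, $\psi=|\partial F|^2$, with the norm
given by $\omega$ and $h$. The Ricci term in the Chern-Lu formula for
$\Delta\psi$ equals $\partial_s\psi$. Therefore
\begin{equation}\label{eq:chernlu}
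 \square\psi\le A\psi^2-|\nabla\partial F|^2,\qquad
 |d\psi|^2\le\psi\,|\nabla\partial F|^2,
\end{equation}
where $A\ge0$ depends only on the curvature bounds for the finitely many
metrics $h$, and the second inequality is Cauchy-Schwarz. Wherever
$\psi>0$, it follows that $\square\log\psi\le A\psi$, and hence that
\[
 \square(\log\psi-AU-s)\le-1.
\]
So, for any $s_1<1$, the maximum of $\psi e^{-AU-s}$ over $X\times[0,s_1]$
is attained at $s=0$. As $U\le C$, this proves \eqref{eq:schwarz}.

Now \eqref{eq:chernlu} gives $\square\psi\le C-c|d\psi|^2$ everywhere.
Integrating this by \eqref{eq:duality} yields \eqref{eq:dpsi}.
\end{proof}

For each $s\in[0,t)$, let $v(s)$ be the solution of
\[
 \delta_fdv=-\delta_f\dc U,\qquad \int_Xv\,d\nu_s=0.
\]
It exists and is unique, because $\delta_fd$ is elliptic and self-adjoint,
its kernel consists of the constants, and the right side has mean zero.
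It is smooth on $X\times[0,t)$, because the operators
$v\mapsto\delta_fdv+\int_Xv\,d\nu_s$ form a smooth family of isomorphisms
$H^{k+2}(X)\to H^k(X)$ for every $k\ge0$. Put
\[
 \beta=\dc U+dv,\qquad D(s)=\|\beta\|^2.
\]
Then $\delta_f\beta=0$. In other words, $\beta$ is the component of
$\dc U$ orthogonal to the exact forms in $L^2(\nu_s)$. In particular,
\begin{equation}\label{eq:initial}
 D(0)\le\sup_X|dU_0|_{g(0)}^2\le C.
\end{equation}
By \eqref{eq:U}, $d\beta=2(\omega-\theta)-2(1-s)\Ric(\omega)$, and
$|\omega-\theta|\le C$ by \eqref{eq:schwarz}. Using \eqref{eq:norms}, we
obtain
\begin{equation}\label{eq:dbeta}
 (1-s)^2|\Ric|^2-C\le|d\beta|^2\le4(1-s)^2|\Ric|^2+C.
\end{equation}

\begin{lemma}\label{lem:energy}
For $0\le s<t$,
\begin{equation}\label{eq:energy}
 D'\le-2\|\nabla\beta\|^2+2\|d\psi\|\sqrt D.
\end{equation}
\end{lemma}

\begin{proof}
The operators $d$ and $\dc$ are independent of time and commute with
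$\Delta_d$, so
\[
 (\partial_s+\Delta_d)\beta=\dc\square U+d\square v=\dc\psi+d\square v.
\]
Insert this in \eqref{eq:parabolic} and apply \eqref{eq:duality}. The exact
form $d\square v$ is orthogonal to $\beta$, and we are left with
\[
 D'=-2\|\nabla\beta\|^2+2\int_X\ip{\dc\psi}{\beta}d\nu_s.
\]
The Cauchy-Schwarz inequality gives \eqref{eq:energy}.
\end{proof}

\section{Integral bound for scalar curvature}\label{sec:scalar}

The following is our version of \cite[Proposition 5.1]{JS}; compare also
\cite[Section 2.2]{LZ}.

\begin{proposition}\label{prop:scalar}
We have
\[
 \lambda R(x,t)\le C\Bigl(1+\frac{D(t-\lambda)}{\lambda}\Bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:energy} and \eqref{eq:norms},
\[
 D'\le-\|d\beta\|^2+\frac D\lambda+\lambda\|d\psi\|^2.
\]
On $[t-\lambda,t)$ we have $1\le e^{\tau/\lambda}\le e$, and so
\[
 \bigl(e^{\tau/\lambda}D\bigr)'\le-\|d\beta\|^2+e\lambda\|d\psi\|^2.
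\]
Integrating, and using $D\ge0$ and \eqref{eq:dpsi}, we find
\[
 \int_{t-\lambda}^t\|d\beta\|^2\,ds\le eD(t-\lambda)+C\lambda.
\]
Since $1-s\ge\lambda$, \eqref{eq:dbeta} gives
$\lambda^2\|\Ric\|^2\le\|d\beta\|^2+C$. Finally, $r(s)\to R(x,t)$ as
$s\nearrow t$, so \eqref{eq:rprime} and \eqref{eq:ricci} imply
\[
 R(x,t)=r(t-\lambda)+2\int_{t-\lambda}^t\|\Ric\|^2\,ds
 \le\frac n\lambda+\frac{2eD(t-\lambda)+C\lambda}{\lambda^2}.\qedhere
\]
\end{proof}

\section{An inequality for co-closed one-forms}\label{sec:key}

The next proposition takes the place of the compactness, vanishing and
improvement arguments in \cite[Sections 3, 6 and 7]{JS}. Its first step is
the classical passage from a logarithmic Sobolev inequality to one of Nash
type. The truncation in its second step is the one familiar from Kato's
inequality.

\begin{proposition}\label{prop:key}
Let $0\le s<t$, and let $\gamma$ be a smooth real one-form on $X$ with
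$\delta_f\gamma=0$ at time $s$. Then, with $C_0=2e^6$,
\begin{equation}\label{eq:key}
 3\|\gamma\|^2\le2\tau\|\nabla\gamma\|^2
 +C_0\tau\|d\gamma\|^2+C_0\tau^2\|S\|^2\|\gamma\|^2.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that every smooth positive function $u$ satisfies
\begin{equation}\label{eq:nash}
 3\|u\|^2\le2\tau\|du\|^2+\frac{e^6}{4}\Bigl(\int_Xu\,d\nu_s\Bigr)^2.
\end{equation}
By homogeneity we may take $\|u\|=1$. Put $m=\int_Xu\,d\nu_s$. The function
$2y\log y-8y$ on $(0,\infty)$ has minimum $-2e^3$, attained at $y=e^3$.
Hence $u^2\log u^2\ge8u^2-2e^3u$, and \eqref{eq:lsi} gives
\[
 8\le4\tau\|du\|^2+2e^3m\le4\tau\|du\|^2+2+\tfrac12e^6m^2.
\]
This is \eqref{eq:nash}.

\smallskip
\noindent\emph{Step 2.} For a constant $a>0$, set
\[
 u=\sqrt{a^2+|\gamma|^2},\qquad \xi=\frac\gamma u.
\]
We claim that
\begin{equation}\label{eq:L1}
 \int_Xu\,d\nu_s\le a+\frac\tau a\|d\gamma\|^2+2\tau\|S\|\,\|\gamma\|.
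\end{equation}
For any tangent vector $Z$, we have $\nabla_Z\xi=P(\nabla_Z\gamma)$, where
\[
 P=u^{-1}(\operatorname{Id}-\xi\otimes\xi).
\]
Since $|\xi|\le1$ and $u\ge a$, the symmetric endomorphism $P$ has
eigenvalues in $[0,1/a]$. Thus $aP^2\le P$, and so
$a|\nabla\xi|^2\le\ip{\nabla\gamma}{\nabla\xi}$. Together with
\eqref{eq:norms}, this gives
\[
 \ip{d\gamma}{d\xi}\le\frac1{2a}|d\gamma|^2+\frac a2|d\xi|^2
 \le\frac1{2a}|d\gamma|^2+\ip{\nabla\gamma}{\nabla\xi}.
\]
When we substitute this in \eqref{eq:bochner}, the terms
$\ip{\nabla\gamma}{\nabla\xi}$ cancel. As
$|S(\gamma,\xi)|\le|S|\,|\gamma|$, we get
\[
 \frac1{2\tau}\int_X\ip{\gamma}{\xi}d\nu_s
 \le\frac1{2a}\|d\gamma\|^2+\|S\|\,\|\gamma\|.
\]
Now \eqref{eq:L1} follows from $\ip{\gamma}{\xi}=u-a^2/u\ge u-a$.

\smallskip
\noindent\emph{Step 3.} The function $u$ of Step 2 satisfies
$u\ge|\gamma|$ and $|du|\le|\nabla\gamma|$. By \eqref{eq:nash} and
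\eqref{eq:L1},
\[
 3\|\gamma\|^2\le2\tau\|\nabla\gamma\|^2+\frac{e^6}{4}
 \Bigl(a+\frac\tau a\|d\gamma\|^2+2\tau\|S\|\,\|\gamma\|\Bigr)^2
\]
for every $a>0$. The infimum of $a+\tau\|d\gamma\|^2/a$ is
$2\sqrt\tau\,\|d\gamma\|$, and
\[
 \bigl(2\sqrt\tau\,\|d\gamma\|+2\tau\|S\|\,\|\gamma\|\bigr)^2
 \le8\tau\|d\gamma\|^2+8\tau^2\|S\|^2\|\gamma\|^2.
\]
This proves \eqref{eq:key}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The flow is smooth on $X\times[0,1/2]$, and $R\ge-C$. By
Proposition~\ref{prop:scalar}, it is therefore enough to show that
\begin{equation}\label{eq:goal}
 D(t-\lambda)\le C\lambda.
\end{equation}
Apply Proposition~\ref{prop:key} to $\beta$, and combine it with
\eqref{eq:energy} and the inequality
$2\|d\psi\|\sqrt D\le D/\tau+\tau\|d\psi\|^2$. The result is
\[
 D'\le-\frac{2D}{\tau}+C_0\tau\|S\|^2D+C_0\|d\beta\|^2+\tau\|d\psi\|^2.
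\]
Since $\tau'=-1$, the function $E=D/\tau^2$ satisfies
\begin{equation}\label{eq:ode}
 E'\le C_0\tau\|S\|^2E+G,\qquad
 G=\frac{C_0\|d\beta\|^2}{\tau^2}+\frac{\|d\psi\|^2}{\tau}.
\end{equation}
For $0\le s\le t-\lambda$ we have $\tau\ge\lambda$ and
$1-s=\lambda+\tau\le2\tau$. Hence \eqref{eq:dbeta}, \eqref{eq:ricci} and
\eqref{eq:dpsi} give
\[
 \int_0^{t-\lambda}G\,ds
 \le C\int_0^{t-\lambda}\Bigl(\|\Ric\|^2+\frac1{\tau^2}
    +\frac{\|d\psi\|^2}{\lambda}\Bigr)ds\le\frac C\lambda.
\]
Also $E(0)=D(0)/t^2\le C$ by \eqref{eq:initial}. Gronwall's lemma applied
to \eqref{eq:ode}, together with the entropy bound \eqref{eq:entropy},
yields
\[
 \frac{D(t-\lambda)}{\lambda^2}=E(t-\lambda)
 \le\exp\Bigl(C_0\int_0^t\tau\|S\|^2\,ds\Bigr)
    \Bigl(E(0)+\int_0^{t-\lambda}G\,ds\Bigr)\le\frac C\lambda.
\]
This is \eqref{eq:goal}. Thus $(1-t)R(x,t)\le C$, with $C$ independent of
$(x,t)$.
\end{proof}

The proof is effective. With $T=1$ and $t\ge1/2$, the constant can be
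computed from $n$, lower bounds for $R(\cdot,0)$ and for $\mu(g(0),\cdot)$
on $[1/2,1]$, and upper bounds for $A$, $\tr_{\omega_0}\theta$ and
$\|U_0\|_{C^1(g(0))}$. If $X$ is Fano and $[\omega_0]=2\pi c_1(X)$, one may
take $\theta=0$. Theorem~\ref{thm:HX} and the Schwarz lemma are then
unnecessary, and the argument recovers Perelman's scalar curvature bound
without a diameter estimate.

\end{document}
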